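\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Lb}{\overline{\Lambda}}

\title[TC of mapping class groups]{On the topological complexity of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farber posed the problem of determining the topological complexity of an aspherical space from its fundamental group. We solve it for every torsion-free subgroup of finite index in the mapping class group of a closed or punctured surface: the $s$-th topological complexity is $s$ times the cohomological dimension. In particular, the moduli space of curves of genus $g\ge2$ with a level structure has topological complexity $8g-10$. The proof combines a cellular form of the Farber--Mescher spectral sequence with $L^2$-cohomology and Bieri--Eckmann duality. For surfaces with boundary we determine the invariant up to one, and exactly when the group obtained by capping the boundary is torsion-free.
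\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $X$ be a path-connected space, let $s\ge2$, and let
\[
e_s\colon X^{[0,1]}\to X^s
\]
evaluate a path at $s$ equally spaced times. The \emph{$s$-th topological complexity} $\TC_s(X)$ is the least $k$ such that $X^s$ is a union of $k+1$ open sets on each of which $e_s$ has a section. Farber \cite{F1} defined $\TC=\TC_2$ in order to count the continuous rules that a motion planner on $X$ requires, and the case $s>2$ is due to Rudyak \cite{R1}. These numbers depend only on the homotopy type of $X$. Hence a group $G$ has invariants $\TC_s(G)=\TC_s(BG)$, which are at most $s\cdot\cd(G)$.

Farber \cite[\S31]{F2} posed the problem of determining $\TC(G)$ in terms of $G$. The answer is known, for example, for right-angled Artin groups \cite{CP}, hyperbolic groups \cite{FM,D,HL} and certain toral relatively hyperbolic groups \cite{Li}. For mapping class groups, the results in the literature concern genus zero. Pure braid groups were treated in \cite{FY,GG}, many mixed braid groups in \cite{GR}, and the topological complexity of the full braid groups is determined up to one by \cite{BR,Bi}. Surface braid groups have also been studied \cite{CF,BR}, but in high genus they have infinite index in the mapping class group. We know of no earlier computation for a subgroup of finite index in genus at least three.

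The general lower bounds do not reach this case. A torsion-free subgroup of finite index in the mapping class group of a closed surface of genus $g\ge2$ has cohomological dimension $4g-5$. The bound of Grant, Lupton and Oprea \cite{GLO}, applied to two abelian subgroups, gives at most $6g-6$ by \cite{BLM}. Farber and Mescher \cite{FM} constructed a spectral sequence whose obstruction groups are cohomology groups of centralizers. It leads to the bound
\[
\TC_s(G)\ge s\cdot\cd(G)-\max_{x\ne1}\cd(C_G(x))
\]
of Espinosa Baro et al.\ \cite{EFMO}. Here that bound is trivial, because the centralizer of a power of a nonseparating Dehn twist has the same dimension as $G$.

Minowa \cite{Mi} recently showed how to use the spectral sequence when its obstruction groups are large. It is natural in the group, and a homomorphism acts on its first page through the maps that it induces between centralizers. One can therefore take classes from a quotient, chosen so that their obstructions die on each centralizer. In \cite{Mi} the quotient is the abelianization of a generalized quaternion group, and the outcome is the topological complexity of some spherical $3$-manifolds.

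Like Minowa, we seek classes whose obstructions die on centralizers, and we use two new ingredients. First, the classes that we take are $L^2$-cohomology classes. An infinite centralizer in a mapping class group usually has a central multitwist, and then it has no $L^2$-cohomology at all. The degree of these classes is in general too small for a sharp bound. The second ingredient corrects this: the classes that vanish wherever the centralizers are large form an ideal, and in a duality group every nonzero ideal reaches the top degree.

Let $S_{g,p}^b$ be the oriented surface of genus $g$ with $p$ punctures and $b$ boundary components, and omit $b$ when it is zero. For $3g-3+p>0$, Harer \cite{H} proved that the virtual cohomological dimension of $\Mod(S_{g,p})$ is
\[
\nu(g,p)=\begin{cases}p-3&(g=0),\\ 4g-5&(p=0),\\ 4g-4+p&(g>0,\ p>0).\end{cases}
\]

\begin{theorem}\label{main}
Let $3g-3+p>0$, and let $G$ be a torsion-free subgroup of finite index in $\Mod(S_{g,p})$. Then $\TC_s(G)=s\cdot\nu(g,p)$ for every $s\ge2$.
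\end{theorem}

\noindent
For instance, if $g\ge2$ and $\ell\ge3$, the moduli space $\mathcal{M}_g[\ell]$ of curves with a level $\ell$ structure is a classifying space of such a group. Hence $\TC(\mathcal{M}_g[\ell])=8g-10$.

If the surface has boundary, the whole mapping class group is torsion-free, and the boundary twists are central. Gluing a once-punctured disc to each boundary component defines the \emph{capping homomorphism} $\Mod(S^b_{g,p})\to\Mod(S_{g,p+b})$.

\begin{theorem}\label{boundary}
Let $b\ge1$ and $3g-3+p+b>0$. Let $G$ be a subgroup of finite index in $\Mod(S^b_{g,p})$, and put $n=\cd(G)=\nu(g,p+b)+b$. Then, for every $s\ge2$,
\[
sn-b\le\TC_s(G)\le sn-b+1.
\]
The first inequality is an equality if the image of $G$ under the capping homomorphism is torsion-free. This holds for every $G$ when $b\ge2g+3$.
\end{theorem}

\noindent
Both values in Theorem \ref{boundary} occur, and we do not decide between them in general. Both theorems come from a criterion that does not involve surfaces. Its simplest case is the following.

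\begin{theorem}\label{criterion}
Let $G$ be a duality group of dimension $n\ge1$ with a nonzero $L^2$-Betti number. Suppose that the centralizer of every nontrivial finitely generated subgroup is trivial or $L^2$-acyclic. Then $\TC_s(G)=sn$ for every $s\ge2$.
\end{theorem}

\noindent
Classes that vanish on the part of a classifying space with nontrivial isotropy were used for hyperbolic and relatively hyperbolic groups in \cite{D,Li}, where the centralizers are abelian. Theorem \ref{criterion} is also similar in spirit to Sauer's theorem \cite{Sa} that a closed aspherical $n$-manifold with an amenable cover of multiplicity at most $n$ is $L^2$-acyclic.

Section \ref{top pre} sets up the spectral sequence and its naturality. Section \ref{alg pre} contains the facts on duality and $L^2$-cohomology that we need. In Section \ref{bound} we prove a lower bound along a central extension and deduce Theorem \ref{criterion}. Theorems \ref{main} and \ref{boundary} are proved in Section \ref{appl}, and Section \ref{rem} gives examples and questions.

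\subsection*{Notation and conventions}
Groups are discrete and countable, and $s\ge2$ is fixed. A \emph{$\Lambda$-module} is a complex vector space with a linear action of the group $\Lambda$. In a $\Lambda$-CW complex, an element that preserves a cell fixes it pointwise. For a pair $(Y,Y')$ of such complexes, $H^*_\Lambda(Y,Y';A)$ denotes the cohomology of the Borel construction with coefficients in $A$. The \emph{restriction} of a class in $H^*(\Lambda;A)$ to $Y$ is its image in $H^*_\Lambda(Y;A)$. We write $\beta_r^{(2)}(G)$ for the $L^2$-Betti numbers of $G$, and call $G$ \emph{$L^2$-acyclic} if they all vanish. Mapping classes preserve the orientation, fix the boundary pointwise, and may permute the punctures.

\section{Topological preliminaries}\label{top pre}

\subsection{Sections and joins}

Let $G$ be a group and put $\Lambda=G^s$. Let $\Omega_G=G^{s-1}$, with elements written as $x=(x_2,\dots,x_s)$, and let $\Lambda$ act on it by
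\[
(g_1,\dots,g_s)\cdot x=(g_2x_2g_1^{-1},\dots,g_sx_sg_1^{-1}).
\]
The action is transitive, and the stabilizer of $(1,\dots,1)$ is the diagonal subgroup $\Delta(G)$. For $X=BG$, the fibration $e_s$ is therefore fiber homotopy equivalent to the covering $E\Lambda\times_\Lambda\Omega_G\to B\Lambda$.

Let $J_k(G)$ be the join of $k+1$ copies of $\Omega_G$. It is a $k$-dimensional simplicial complex and a $\Lambda$-CW complex. The next statement is due to Schwarz \cite{Sv}; see also \cite{FGLO} and \cite[\S1.1]{BCE}.

\begin{proposition}\label{schwarz}
If $\TC_s(G)\le k$, then the restriction $H^*(\Lambda;A)\to H^*_\Lambda(J_k(G);A)$ is injective for every $\Lambda$-module $A$.
\end{proposition}

\begin{proof}
Take $k+1$ open sets that cover $B\Lambda$, with a section of the covering over each. A partition of unity combines these into a section of $E\Lambda\times_\Lambda J_k(G)\to B\Lambda$, which gives a left inverse of the restriction.
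\end{proof}

All our upper bounds come from the following estimate, which is Grant's \cite{G} for $s=2$.

\begin{proposition}\label{upper}
For every central subgroup $Z$ of $G$, we have
\[
\TC_s(G)\le\cd(G/Z)+(s-1)\,\cd(G).
\]
\end{proposition}

\begin{proof}
The group $\Delta(Z)$ acts trivially on $\Omega_G$, so the covering is pulled back from $B(\Lambda/\Delta(Z))$. Hence $\TC_s(G)$ is at most the Lusternik--Schnirelmann category of this space, which equals $\cd(\Lambda/\Delta(Z))$ by the Eilenberg--Ganea and Stallings--Swan theorems. The first projection gives an extension
\[
1\to G^{s-1}\to\Lambda/\Delta(Z)\to G/Z\to1,
\]
and cohomological dimension is subadditive in extensions.
\end{proof}

\subsection{Centralizers and the spectral sequence}

Let $\tau$ be a simplex of $J_k(G)$ whose vertices are $x^0,\dots,x^t\in\Omega_G$. Define a finitely generated subgroup of $G$ by
\[
L(\tau)=\langle (x_i^0)^{-1}x_i^l\mid 2\le i\le s,\ 0\le l\le t\rangle.
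\]
It does not depend on the order of the vertices. We have $L(\tau')\subset L(\tau)$ for a face $\tau'$ of $\tau$, and $L((g_1,\dots,g_s)\tau)=g_1L(\tau)g_1^{-1}$.

\begin{lemma}\label{stab}
The first projection $\Lambda\to G$ maps the stabilize r$\Lambda_\tau$ isomorphically onto the centralizer $C_G(L(\tau))$.
\end{lemma}

\begin{proof}
An element $(g_1,\dots,g_s)$ fixes $\tau$ if and only if $g_i=x_i^lg_1(x_i^l)^{-1}$ for all $i$ and $l$. These equations determine $g_2,\dots,g_s$ from $g_1$. They are consistent exactly when $g_1$ commutes with $L(\tau)$.
\end{proof}

For a pair $(Y,Y')$ of $\Lambda$-CW complexes, the skeletal filtration gives a spectral sequence (cf.\ \cite[VII.7]{Br})
\begin{equation}\label{ss}
E_1^{t,r}=\prod_\tau H^r(\Lambda_\tau;A)\ \Longrightarrow\ H^{t+r}_\Lambda(Y,Y';A),
\end{equation}
where $\tau$ runs over representatives of the orbits of $t$-cells of $Y$ that are not in $Y'$. For subcomplexes of $J_k(G)$, Lemma \ref{stab} shows that the first page consists of cohomology groups of centralizers. This is the cellular counterpart of the spectral sequence of Farber and Mescher \cite{FM}. The next lemma is a cellular analogue of Minowa's naturality theorem \cite[Theorem 4.4]{Mi}.

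\begin{lemma}\label{natural}
A homomorphism $\alpha\colon G\to Q$ induces a simplicial map $\alpha_\#\colon J_k(G)\to J_k(Q)$ that is equivariant along $\alpha^s\colon G^s\to Q^s$. It satisfies $L(\alpha_\#\tau)=\alpha(L(\tau))$, and the induced homomorphism of stabilizers is
\[
\alpha\colon C_G(L(\tau))\to C_Q(L(\alpha_\#\tau)).
\]
\end{lemma}

\begin{proof}
Apply $\alpha$ to each coordinate of each vertex. The assertions follow from the definition of $L(\tau)$ and Lemma \ref{stab}.
\end{proof}

\section{Algebraic preliminaries}\label{alg pre}

\subsection{Duality groups}

A group $\Lambda$ of type $FP$ is a \emph{duality group} of dimension $m$ if there are a $\Z\Lambda$-module $D$ and a class $z\in H_m(\Lambda;D)$ such that the cap product
\[
\frown z\colon H^r(\Lambda;A)\to H_{m-r}(\Lambda;D\otimes_\Z A)
\]
is an isomorphism for all $r$ and all coefficients $A$. In this case $\cd(\Lambda)=m$. An extension of duality groups is a duality group, and the dimensions add. If two torsion-free groups are commensurable and one is a duality group, then so is the other, of the same dimension. See \cite{BE} and \cite[VIII.10]{Br}.

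\begin{lemma}\label{pairing}
Let $\Lambda$ be a duality group of dimension $m$, and let $0\ne u\in H^r(\Lambda;A)$. Then there are a $\Lambda$-module $A'$ and a class $w\in H^{m-r}(\Lambda;A')$ such that
\[
w\smile u\ne0\in H^m(\Lambda;A'\otimes_\C A).
\]
\end{lemma}

\begin{proof}
Put $A'=\Hom_\C(D\otimes_\Z A,\C)$. Evaluation identifies $H^{m-r}(\Lambda;A')$ with the dual of the vector space $H_{m-r}(\Lambda;D\otimes_\Z A)$. Since $u\frown z\neq0$, some $w$ satisfies $\langle w,u\frown z\rangle\ne0$. Up to sign, this number is the value of $w\smile u$ on $z$ under the evaluation $A'\otimes_\C(D\otimes_\Z A)\to\C$.
\end{proof}

\subsection{$L^2$-cohomology}

For a group $\Gamma$, let $\U\Gamma$ be the algebra of operators affiliated to its von Neumann algebra. It contains $\C\Gamma$, and so it is a $\Gamma$-module. It is von Neumann regular \cite[Theorem 8.22]{L1} and self-injective \cite{Be}.

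Every $\U\Gamma$-module $M$ has a dimension, which is additive in exact sequences. It is the supremum of the dimensions of the finitely generated projective submodules of $M$, and a nonzero finitely generated projective module has positive dimension. For a subgroup $H\le\Gamma$, the module $H_r(H;\U\Gamma)$ has dimension $\beta_r^{(2)}(H)$. See \cite[Theorems 6.54 and 8.29]{L1}. The following lemma is essentially contained in \cite[\S2]{PT}.

\begin{lemma}\label{L2}
For a subgroup $H\le\Gamma$, we have $H^r(H;\U\Gamma)=0$ if and only if $\beta_r^{(2)}(H)=0$.
\end{lemma}

\begin{proof}
Put $M=H_r(H;\U\Gamma)$. By self-injectivity, $H^r(H;\U\Gamma)\cong\Hom_{\U\Gamma}(M,\U\Gamma)$. If $\dim M>0$, then $M$ has a nonzero finitely generated projective submodule. This submodule has a nonzero homomorphism to $\U\Gamma$, which extends to $M$. Conversely, the image of a nonzero homomorphism $M\to\U\Gamma$ contains a nonzero principal ideal. Such an ideal is projective by regularity, so $\dim M>0$.
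\end{proof}

We also use three standard properties of $L^2$-Betti numbers. They satisfy the K\"unneth formula, and they are multiplied by the index on passing to a subgroup of finite index \cite[Theorem 6.54]{L1}. They all vanish for a group with an infinite amenable normal subgroup, by the theorem of Cheeger and Gromov \cite{CG}.

\subsection{Central extensions}

\begin{lemma}\label{central}
Let $\Lambda\to\Lb$ be a surjection with central kernel $\Z^c$. Let $(Y,Y')$ be a pair of $\Lb$-CW complexes, and let $A$ be a $\Lb$-module. Suppose that $d\ge-1$ and that $H^r_{\Lb}(Y,Y';A)=0$ for all $r>d$. Then $H^r_\Lambda(Y,Y';A)=0$ for all $r>d+c$, and
\[
H^{d+c}_\Lambda(Y,Y';A)\cong H^d_{\Lb}(Y,Y';A).
\]
If $H^*_{\Lb}(Y,Y';A)=0$, then $H^*_\Lambda(Y,Y';A)=0$.
\end{lemma}

\begin{proof}
The map between the two Borel constructions is a fibration whose fiber is a $c$-torus. Since the kernel is central and acts trivially on $A$, the Serre spectral sequence has
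\[
E_2^{r,t}=H^r_{\Lb}(Y,Y';A)\otimes_\C H^t(\Z^c;\C).
\]
This is zero unless $r\le d$ and $t\le c$, and $H^c(\Z^c;\C)=\C$. All the assertions follow.
\end{proof}

\section{A lower bound along a central extension}\label{bound}

Recall that a \emph{classifying space for proper actions} of $Q$ is a $Q$-CW complex $Y$ with finite stabilizers such that $Y^F$ is contractible for every finite subgroup $F$. We write $Y^{\sing}$ for the subcomplex of points with nontrivial stabilizer.

\begin{theorem}\label{general}
Let $G$ be a duality group of dimension $n$, and let $\alpha\colon G\to Q$ be a surjection with central kernel $\Z^b$, where $b\ge0$. Suppose that the following hold for some $j\ge1$.
\begin{enumerate}
\item $\beta_j^{(2)}(Q)\ne0$, and $\beta_r^{(2)}(Q)=0$ for $r>j$.
\item The centralizer of every infinite finitely generated subgroup of $Q$ is finite or $L^2$-acyclic.
\item $Q$ has a classifying space for proper actions $Y$ with $\dim Y^{\sing}\le2j-2$.
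\end{enumerate}
Then $\TC_s(G)\ge sn-b$.
\end{theorem}

\noindent
If $Q$ is torsion-free, then (3) holds with $Y=EQ$, because $Y^{\sing}$ is empty.

For the rest of this section we assume these hypotheses and put
\[
\Lambda=G^s,\qquad\Lb=Q^s,\qquad A=\U\Lb.
\]
The kernel of $\Lambda\to\Lb$ is central and isomorphic to $\Z^{sb}$. Fix $k\ge0$, and define two $\Lb$-subcomplexes $\Phi\subset\Sigma$ of $J_k(Q)$ by
\begin{align*}
\Phi&=\{\tau\mid L(\tau)\text{ is finite}\},\\
\Sigma&=\Phi\cup\{\tau\mid C_Q(L(\tau))\text{ is infinite}\}.
\end{align*}
They are subcomplexes because $L(\tau)$ can only shrink on passing to a face. We first deal with $\Phi$, where the stabilizers need not be $L^2$-acyclic.

\begin{lemma}\label{finite part}
There are a $\Lb$-CW complex $W$ and a $\Lb$-map $E\Lb\times\Phi\to W$ such that $H^r_{\Lb}(W;A)=0$ for all $r\ge2j$.
\end{lemma}

\begin{proof}
Let $W$ be the quotient of $\Omega_Q\times Y$ in which $(x,y)$ is identified with $(x',y)$ whenever $x_iy=x_i'y$ for all $i$. As a set, $W$ is the union of the translates of the diagonal in $Y^s$. For given $x$ and $x'$, the identification takes place along a subcomplex of $Y$. Hence $W$ is a CW complex, and the image $W_x$ of $\{x\}\times Y$ is a subcomplex isomorphic to $Y$. For $g=(g_1,\dots,g_s)$, the formula $g\cdot[x,y]=[g\cdot x,g_1y]$ makes $W$ a $\Lb$-CW complex with finite stabilizers.

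We compute the cohomology of $W$ in high degrees. Let $W'$ be the image of $\Omega_Q\times Y^{\sing}$. Both $W'$ and $Y^{\sing}$ have finite stabilizers and dimension at most $2j-2$, and $A$ is a complex vector space. Hence \eqref{ss} gives
\begin{equation}\label{low}
H^r_{\Lb}(W';A)=0=H^r_Q(Y^{\sing};A)\qquad\text{for }r\ge2j-1,
\end{equation}
where $Q$ acts on $A$ through the diagonal $Q\to\Lb$. No identifications are made outside $W'$. The relative chain complex of $(W,W')$ is therefore induced from that of $(Y,Y^{\sing})$ along the diagonal. For $r\ge2j$, Shapiro's lemma and \eqref{low} yield
\[
H^r_{\Lb}(W;A)\cong H^r_{\Lb}(W,W';A)\cong H^r_Q(Y,Y^{\sing};A)\cong H^r_Q(Y;A)\cong H^r(Q;A).
\]
The last group vanishes by hypothesis (1) and Lemma \ref{L2}, since $r>j$.

It remains to construct the map. For a simplex $\tau$ of $\Phi$ with vertices $x^0,\dots,x^t$, put $W_\tau=W_{x^0}\cap\dots\cap W_{x^t}$. The point $[x^0,y]$ lies in $W_\tau$ if and only if $L(\tau)$ fixes $y$. Thus $W_\tau\cong Y^{L(\tau)}$ is contractible.

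Subdivide $\Phi$ barycentrically. To a cell $e\times(\tau_0<\dots<\tau_l)$ of $E\Lb\times\Phi$, assign the subcomplex $W_{\tau_0}$. This assignment is equivariant, and the subcomplex assigned to a cell contains those assigned to the cells in its boundary. The action on $E\Lb\times\Phi$ is free and every $W_{\tau_0}$ is contractible. So we can build, one orbit of cells at a time, an equivariant map that sends each cell into its assigned subcomplex.
\end{proof}

We regard $\Sigma$ as a $\Lambda$-CW complex through $\alpha^s$.

\begin{lemma}\label{vanish}
Every class $u\in H^{s(j+b)}(\Lambda;A)$ restricts to zero in $H^*_\Lambda(\Sigma;A)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a simplex of $\Sigma$ that is not in $\Phi$. Then $L(\tau)$ and its centralizer are both infinite. By Lemma \ref{stab} and hypothesis (2), the stabilizer $\Lb_\tau$ is $L^2$-acyclic, so $H^*(\Lb_\tau;A)=0$ by Lemma \ref{L2}. Hence \eqref{ss} gives $H^*_{\Lb}(\Sigma,\Phi;A)=0$, and Lemma \ref{central} gives $H^*_\Lambda(\Sigma,\Phi;A)=0$. It therefore suffices to show that $u$ restricts to zero on $\Phi$.

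Lemma \ref{finite part} provides a $\Lambda$-map $E\Lambda\times\Phi\to E\Lb\times\Phi\to W$. Thus the restriction of $u$ to $\Phi$ factors through $H^{s(j+b)}_\Lambda(W;A)$. By Lemmas \ref{finite part} and \ref{central}, the group $H^r_\Lambda(W;A)$ vanishes for $r\ge2j+sb$. This range includes $r=s(j+b)$, because $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By hypothesis (1) and the K\"unneth formula, $\beta^{(2)}_{sj}(\Lb)\ne0$ and $\beta_r^{(2)}(\Lb)=0$ for $r>sj$. Lemma \ref{L2}, together with Lemma \ref{central} applied to a point, gives
\[
H^{s(j+b)}(\Lambda;A)\cong H^{sj}(\Lb;A)\ne0.
\]
Choose a nonzero class $u$ in this group. Since $\Lambda$ is a duality group of dimension $sn$, Lemma \ref{pairing} provides a class $w$ such that
\[
v:=w\smile u\ne0\in H^{sn}(\Lambda;B),\qquad B=A'\otimes_\C A.
\]

Suppose that $\TC_s(G)\le k$ for some $k<sn-b$, and form $\Sigma\subset J_k(Q)$ with this $k$. Let $\widetilde\Sigma\subset J_k(G)$ be its preimage under the map $\alpha_\#$ of Lemma \ref{natural}. There is a $\Lambda$-map $\widetilde\Sigma\to\Sigma$, so Lemma \ref{vanish} shows that $u$ restricts to zero on $\widetilde\Sigma$. Restriction is multiplicative, so the same is true of $v$. Hence the restriction of $v$ to $J_k(G)$ comes from $H^{sn}_\Lambda(J_k(G),\widetilde\Sigma;B)$.

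Let $\tau$ be a simplex of $J_k(G)$ that is not in $\widetilde\Sigma$. Then $C_Q(L(\alpha_\#\tau))$ is finite. By Lemma \ref{natural}, the stabilizer $\Lambda_\tau\cong C_G(L(\tau))$ maps to this finite group with kernel $\Z^b$. Therefore $H^r(\Lambda_\tau;B)=0$ for $r>b$.

It follows that the spectral sequence \eqref{ss} of the pair $(J_k(G),\widetilde\Sigma)$ has $E_1^{t,r}=0$ unless $t\le k$ and $r\le b$. Since $k+b<sn$, we get $H^{sn}_\Lambda(J_k(G),\widetilde\Sigma;B)=0$. Thus $v$ restricts to zero on $J_k(G)$, contrary to Proposition \ref{schwarz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The group $G$ is infinite and torsion-free, and $\cd(G)=n$. Hence the largest $j$ with $\beta_j^{(2)}(G)\ne0$ exists and is positive. Theorem \ref{general}, with $\alpha$ the identity, gives $\TC_s(G)\ge sn$. Proposition \ref{upper}, with $Z$ trivial, gives the opposite inequality.
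\end{proof}

\section{On the topological complexity of mapping class groups}\label{appl}

Let $S=S_{g,q}$, and suppose that $j=3g-3+q$ is positive. We use the following known results.

\begin{enumerate}
\item[(a)] The group $\Mod(S)$ has torsion-free subgroups of finite index, and each of them is a duality group of dimension $\nu(g,q)$ \cite{H}.
\item[(b)] We have $\beta_r^{(2)}(\Mod(S))\ne0$ if and only if $r=j$. See \cite[Appendix D]{K}; the result rests on \cite{Gr,Mc} and on the computation of the Euler characteristic in \cite{HZ}.
\item[(c)] An infinite subgroup $L\le\Mod(S)$ either contains a pseudo-Anosov element or has a nonempty canonical reduction system. The latter is a multicurve preserved by the normalizer of $L$. The centralizer of a pseudo-Anosov element is virtually cyclic. See \cite[Chapters 7 and 8]{I}.
\item[(d)] The Teichm\"uller space $\mathcal{T}(S)$ is a complex manifold of dimension $j$ on which $\Mod(S)$ acts holomorphically. With an equivariant triangulation, it is a classifying space for proper actions (cf.\ \cite[\S4]{L2}). The action is faithful unless $(g,q)$ is one of $(0,4)$, $(1,1)$, $(1,2)$ and $(2,0)$. For $(0,4)$ and $(1,2)$, no nontrivial element of the kernel fixes a puncture \cite{FaM}.
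\end{enumerate}

\begin{lemma}\label{mcg}
Every subgroup $Q$ of finite index in $\Mod(S)$ satisfies hypotheses (1) and (2) of Theorem \ref{general} with $j=3g-3+q$.
\end{lemma}

\begin{proof}
Hypothesis (1) follows from (b). For (2), let $L\le Q$ be an infinite subgroup, and suppose that $C=C_Q(L)$ is infinite. If $L$ contains a pseudo-Anosov element, then $C$ is infinite and virtually cyclic, and hence $L^2$-acyclic.

Otherwise, let $\sigma$ be the canonical reduction system of $L$, and let $T$ be the product of the right Dehn twists about the components of $\sigma$. The element $T$ has infinite order and commutes with every mapping class that preserves $\sigma$. By (c), it commutes with both $L$ and $C$. A positive power of $T$ lies in $Q$. This power lies in $C$ and is central there. So $C$ is $L^2$-acyclic by the theorem of Cheeger and Gromov.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
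By (a), $G$ is a duality group of dimension $\nu(g,p)$. Since $G$ is torsion-free, Lemma \ref{mcg} shows that it satisfies the hypotheses of Theorem \ref{criterion}.
\end{proof}

For surfaces with boundary, we recall two more facts from \cite[Chapters 3 and 7]{FaM}. The group $\Mod(S^b_{g,p})$ is torsion-free when $b\ge1$. Under the hypotheses of Theorem \ref{boundary}, capping any set of boundary components gives a homomorphism whose kernel is the central free abelian group on the corresponding boundary twists. Its image is the subgroup of finite index that fixes each new puncture.

\begin{proof}[Proof of Theorem \ref{boundary}]
Put $q=p+b$ and $\nu=\nu(g,q)$. Let $Q\le\Mod(S_{g,q})$ be the image of $G$ under the capping homomorphism. Then $Q$ has finite index, and the kernel $Z$ of $G\to Q$ is central and isomorphic to $\Z^b$. By (a), a subgroup of finite index in $G$ is an extension of a duality group of dimension $\nu$ by $\Z^b$. As $G$ is torsion-free, it is a duality group of dimension $n=\nu+b$.

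Suppose first that $Q$ is torsion-free. Then Theorem \ref{general} and Lemma \ref{mcg} give $\TC_s(G)\ge sn-b$. Proposition \ref{upper} gives
\[
\TC_s(G)\le\nu+(s-1)n=sn-b,
\]
so equality holds. By Nielsen realization, a nontrivial torsion element of $Q$ is represented by a periodic homeomorphism of the closed surface of genus $g$ that fixes the $b$ new marked points. By the Lefschetz formula, such a homeomorphism has at most $2g+2$ fixed points. Hence $Q$ is torsion-free whenever $b\ge2g+3$.

We now prove the two inequalities in general. The groups $\Mod(S^1_{1,0})$ and $\Mod(S^1_{0,3})$ are both isomorphic to the braid group on three strands, and both have $n=2$ and $b=1$. We may therefore assume that $(g,q)\ne(1,1)$.

Since $Q$ fixes a puncture, (d) shows that it acts faithfully on $Y=\mathcal{T}(S_{g,q})$. Thus $Y^{\sing}$ is a locally finite union of complex submanifolds of positive codimension, and its real dimension is at most $2j-2$. This verifies hypothesis (3) of Theorem \ref{general}. With Lemma \ref{mcg}, we obtain $\TC_s(G)\ge sn-b$.

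Finally, cap all but one of the boundary components, and let $Z'$ be the kernel of the resulting homomorphism on $G$. Then $Z'$ is central, and $G/Z'$ has finite index in $\Mod(S^1_{g,q-1})$. By the first paragraph of the proof, $\cd(G/Z')=\nu+1$. Proposition \ref{upper} now gives
\[
\TC_s(G)\le\nu+1+(s-1)n=sn-b+1.\qedhere
\]
\end{proof}

\section{Final remarks}\label{rem}

We end with examples that show the limits of our results, and with two questions.

First, both values in Theorem \ref{boundary} occur. The smaller one occurs whenever the capped group is torsion-free. For the larger one, consider $H=\langle x,y\mid x^3=y^3\rangle$, which has index two in the braid group on three strands. Here $n=2$ and $b=1$. The character $H\to\Z/3$ with $x\mapsto1$ and $y\mapsto0$ does not lift to $\Z/9$, so its Bockstein $c\in H^2(H;\Z/3)$ is nonzero. By \cite{FG}, the zero-divisor $c\otimes1-1\otimes c$ has weight two. Its square is $-2\,c\otimes c\ne0$, and hence $\TC(H)=4=2n-b+1$. The extra unit comes from torsion classes, which complex coefficients do not detect.

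\begin{question}
For $g\ge2$, is $\TC(\Mod(S_{g,0}^1))$ equal to $8g-5$ or to $8g-4$?
\end{question}

Next, Theorem \ref{criterion} fails without duality. For $n\ge2$, the group $\Z^n*\Z$ has dimension $n$ and Euler characteristic $-1$, and the centralizers of its nontrivial elements are abelian. Its topological complexity is nevertheless $n+1$ \cite{R2}.

It is also not enough to assume duality and a trivial center. Attach a new triangle to each edge of a triangle. The result is a flag triangulation of a disc, so the associated right-angled Artin group is a duality group of dimension $3$ by \cite{BM}. Its center is trivial. Any two of the four triangles meet, so its topological complexity is $5$ by \cite{CP}.

Finally, we do not know whether the hypothesis on centralizers in Theorem \ref{criterion} is needed. A product of two nonabelian free groups violates it, yet has maximal topological complexity.

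\begin{question}
Does every duality group $G$ with a nonzero $L^2$-Betti number satisfy $\TC(G)=2\,\cd(G)$? In particular, does every closed aspherical manifold with nonzero Euler characteristic have maximal topological complexity?
\end{question}

\end{document}
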